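\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\newtheorem{ex}[thr]{Example}
\theoremstyle{remark}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Id}{\mathrm{Id}}

\title{A characterisation of quiver symmetry in dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

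\begin{document}
\maketitle

\begin{abstract}
Quiver representations provide a common language for symmetry, hidden symmetry and network structure in dynamics. We determine what this language can express. Consider any linear condition on vector fields that involves finitely many derivatives at finitely many points, and whose polynomial solutions are dense. We prove that it is a quiver symmetry if and only if it holds for the identity and passes to compositions, and also if and only if it passes to Lie brackets and flows. We deduce that for every coupled cell network, with or without interchangeable inputs, the closed class of maps generated by the admissible maps is described exactly by a finite quiver. Finally, one monoid with nine elements encodes all quiver symmetries, and its generic one-parameter bifurcations cannot be determined by an algorithm.
\end{abstract}

\section{Introduction}\label{sec1}
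In this paper we characterise the properties of dynamical systems that can be expressed as a quiver symmetry. This notion is due to Nijholt, Rink and Schwenker \cite{NRS}. A system has a quiver symmetry if it belongs to a finite collection of systems that are semiconjugate to each other through prescribed linear maps. It was shown in \cite{NRS} that many structures are of this kind, and that they survive Lyapunov--Schmidt reduction, global center manifold reduction and normal form reduction. This leads to the question how far the notion reaches.

There is an obvious restriction. The maps with a given quiver symmetry form a vector space that contains the identity and is closed under composition. Our main result, Theorem \ref{main}, says that there is no other restriction. It applies to every linear condition on finitely many derivatives at finitely many points, provided that the polynomial solutions are dense. The condition may be a system of differential equations or functional equations, and it may depend on the points in an arbitrary way. Nevertheless, the quiver that we construct is finite and its representation is finite dimensional. Without the density assumption, we still find a quiver symmetry that implies the condition and is equivalent to it for all analytic maps.

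The question is most pressing for networks. Admissible maps of a network in the sense of \cite{GST} are in general not closed under composition, so the best one can hope for is a symmetry that describes the class they generate. Rink and Sanders \cite{RS} found such a symmetry for homogeneous networks with asymmetric inputs, and Nijholt, Rink and Sanders \cite{fibr} extended their construction to networks with several types of nodes. Both papers exclude interchangeable inputs, and in Section 8 of \cite{NRS} the equivalence between network structure and symmetry is regarded as exceptional. For general networks, \cite{NRS} offers the quivers of subnetworks and of quotient networks, which rest on the graph fibrations of \cite{DL} and retain only part of the structure. The resulting difficulties for normal forms can be seen in the recent paper \cite{ADM}. We prove in Theorem \ref{network} that an exact description by a finite quiver exists for every network.

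This generality has a price. For compact groups there is a complete finite determinacy theory of generic bifurcations \cite{Field}, and for monoids the generic critical eigenspaces are known \cite{RS}, \cite{Schwenker}. We show that a single monoid with nine elements reproduces every quiver symmetry, and that no algorithm can compute the number or the stability of the branches in its generic steady state bifurcations.

Our main result has algebraic relatives. Brenner \cite{Brenner} realised every finite dimensional algebra as the endomorphism algebra of a vector space with distinguished subspaces, which is a linear analogue. On a finite set, composition-closed classes of operations are determined by their invariant relations \cite{Geiger}, and finitely many relations suffice in the presence of a group operation \cite{AMM}. From this theory we borrow the observation that the values of a class at a point form an invariant set. The complementary problem of finding all operations on vector fields that respect affine semiconjugacies was solved in \cite{MMMV}.

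We begin with a small network in Section \ref{sec2} and give the definitions in Section \ref{sec3}. Sections \ref{sec4} and \ref{sec5} show how a finite quiver can control derivatives and infinite families of invariant subspaces. The characterisation follows in Section \ref{sec6}. Section \ref{sec7} treats networks and Section \ref{sec8} the universal monoid. The undecidable bifurcation problem is the example of Section \ref{sec9}.

\section{A simple network with symmetric inputs}\label{sec2}
Let us first illustrate the problem for the network equations
\begin{equation}\label{twonode}
\begin{array}{l}
\dot x_1=F_1(x_1,x_2)=f(x_1,\overline{x_1,x_2})\, ,\\
\dot x_2=F_2(x_1,x_2)=f(x_2,\overline{x_1,x_1})\, .
\end{array}
\end{equation}
Here $x_1,x_2\in\R$, and $f$ is symmetric in the arguments under the bar. Every such $F$ satisfies
\begin{equation}\label{twocond}
F_1=F_2\quad\mbox{and}\quad \partial_1F_2=2\,\partial_2F_1\quad\mbox{on the line}\ \{x_1=x_2\}\, .
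\end{equation}
The network has no proper subnetworks, and its only proper quotient has one node. The corresponding quivers therefore detect only the first identity. The second one fixes the transverse eigenvector $(1,-2)$ at all synchronous states. It involves derivatives and does not look like a symmetry, but it is one.

To see this, write $x=s(1,1)+w(1,-2)$, and let $(\varphi,\psi)$ be the components of $F$ in the coordinates $(s,w)$. Then (\ref{twocond}) becomes
\begin{equation}\label{twocond2}
\psi(s,0)=0\quad\mbox{and}\quad\partial_w\varphi(s,0)=0\, .
\end{equation}
We say that a linear map $R$ {\it intertwines} $F$ with $G$ if $R\circ F=G\circ R$.

\begin{lem}
A smooth map $F=(\varphi,\psi)$ satisfies (\ref{twocond2}) if and only if there are smooth self-maps $G$ of $\R^3$, $H$ of $\R^2$ and $K$ of $\R$ such that
\begin{itemize}
\item[i)] $(s,w)\mapsto(s,w,w)$ intertwines $F$ with $G$;
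\item[ii)] $(s,w)\mapsto(s,w,0)$ and $(s,w)\mapsto(s,0,w)$ intertwine $H$ with $G$;
\item[iii)] $(s,w)\mapsto s$ intertwines $H$ with $K$.
\end{itemize}
\end{lem}
\begin{proof}
Conditions {\it ii)} and {\it iii)} give $G_1(s,w,0)=G_1(s,0,w)=K(s)$ and $G_3(s,w,0)=0$. Since $\varphi(s,w)=G_1(s,w,w)$ and $\psi(s,w)=G_3(s,w,w)$, we obtain (\ref{twocond2}).

Conversely, (\ref{twocond2}) allows us to write $\varphi=K(s)+w^2\alpha(s,w)$ and $\psi=w\beta(s,w)$ with $K,\alpha,\beta$ smooth. With $\bar w=(w_1+w_2)/2$, put
$$G(s,w_1,w_2)=\big(K(s)+w_1w_2\,\alpha(s,\bar w),\ w_1\beta(s,\bar w),\ w_2\beta(s,\bar w)\big)$$
and $H(s,w)=(K(s),w\beta(s,w/2))$. These maps satisfy {\it i)}--{\it iii)}.
\end{proof}
\noindent The auxiliary map $G$ is not unique, and we found it by a division. Both features will return in the general construction.

\section{Quiver classes}\label{sec3}
Throughout, quivers are finite and phase spaces are finite dimensional real vector spaces. We write $C^\infty(E)$ for the smooth maps from $E$ to itself, which we also view as vector fields. We recall the following from \cite{NRS}. A {\it representation} of a quiver ${\bf Q}=\{A\rightrightarrows^s_tV\}$ assigns a space $E_v$ to each vertex and a linear map $R_a:E_{s(a)}\to E_{t(a)}$ to each arrow. An {\it equivariant map} ${\bf F}$ is a collection of maps $F_v\in C^\infty(E_v)$ such that each $R_a$ intertwines $F_{s(a)}$ with $F_{t(a)}$.

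\begin{defi}
Let $\cC\subset C^\infty(E)$.
\begin{itemize}
\item[{\it i)}] We call $\cC$ a {\it quiver class} if there are a quiver representation and a vertex $v$ with $E_v=E$ such that $\cC=\{F_v\mid{\bf F}\ \mbox{is equivariant}\}$.
\item[{\it ii)}] We call $\cC$ a {\it composition class} if it is a linear subspace that contains the identity and is closed under composition.
\end{itemize}
\end{defi}
\noindent Linear combinations and compositions of equivariant maps are equivariant, as is the identity. So every quiver class is a composition class. We will prove a converse for classes of the following type. The $r$-jet $j^rF(x)$ is the list of all partial derivatives of $F$ at $x$ of order at most $r$.

\begin{defi}
A {\it linear property of finite order} $\Omega$ on $E$ consists of integers $k\geq1$ and $r\geq0$ and, for each $x=(x_1,\ldots,x_k)\in E^k$, a linear space $\Omega_x$ of $k$-tuples of $r$-jets. A smooth map $F:U\to E$ on an open set $U\subset E$ {\it has the property} if
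$$(j^rF(x_1),\ldots,j^rF(x_k))\in\Omega_x\quad\mbox{for all}\ x\in U^k\, .$$
We write $\cC_\Omega$ for the space of all $F\in C^\infty(E)$ that have the property.
\end{defi}
\noindent We assume nothing about the dependence of $\Omega_x$ on $x$.

\begin{ex}
The following properties are of finite order and define composition classes.
\begin{itemize}
\item[{\it i)}] Commuting with all members of a set of linear maps ($k=2$, $r=0$).
\item[{\it ii)}] Leaving invariant all members of a set of linear subspaces ($k=1$, $r=0$).
\item[{\it iii)}] Having all Jacobians in a given unital matrix algebra ($k=r=1$). This includes the feedforward maps, and also the holomorphic maps of $\C^n$.
\end{itemize}
Being Hamiltonian, divergence free or a gradient are also linear properties of finite order, but in dimension at least two they do not define composition classes.
\end{ex}

\begin{defi}
The {\it closure} $\overline{\cP}$ of a linear space $\cP\subset C^\infty(E)$ consists of those $F\in C^\infty(E)$ such that, for every finite set and every $r$, some $P\in\cP$ has the same $r$-jet as $F$ on that set. We say that $\cP$ is {\it dense} in $\cC$ if $\cC\subset\overline{\cP}$.
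\end{defi}
\noindent Finite dimensional subspaces are closed, so this is the closure for pointwise convergence of all derivatives. In particular, it contains the closure in the usual $C^\infty$ topology. Note that $\overline{\cC_\Omega}=\cC_\Omega$. By the chain rule, the closure of a composition class is a composition class.

\section{Derivatives and quivers}\label{sec4}
In this section we show that a quiver can force one of its maps to be the variational equation of another. It is convenient to build quivers from small pieces.

We call a relation between maps $F_i\in C^\infty(E_i)$, $1\leq i\leq j$, a {\it quiver relation} if there is a representation with $j$ marked vertices, carrying the spaces $E_i$, such that the relation holds precisely when the $F_i$ extend to an equivariant map. For $j=1$ this is the same as a quiver class.

A finite conjunction of quiver relations is a quiver relation, as one sees by gluing quivers along marked vertices. So is the result of placing ``there exists $F_j$'' in front of a quiver relation, which amounts to removing a mark. The basic example is that a given linear map intertwines $F_1$ with $F_2$, or with itself. Using inclusions and projections, we see that invariance of a given subspace and the relation $F_3=F_1\times F_2$ are quiver relations too.

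A {\it linear extension} of $F\in C^\infty(E)$ is a smooth map $(x,y)\mapsto(F(x),L(x)y)$ of a space $E\times Y$, where each $L(x)$ is linear. An example is the tangent map $TF(x,y)=(F(x),DF(x)y)$.

\begin{lem}\label{tangent}
The statements ``$G$ is a linear extension of $F$'' and ``$G=TF$'' are quiver relations.
\end{lem}
\begin{proof}
For the first, we require that the projection onto $E$ intertwines $G$ with $F$, so that $G(x,y)=(F(x),g(x,y))$. We also require that some map $G'$ of $E\times Y\times Y$ is intertwined with $G$ by each of the maps sending $(x,y,y')$ to
$$(x,y)\, ,\quad(x,y')\quad\mbox{and}\quad(x,y+y')\, .$$
The first two determine $G'$. The third then says that $g$ is additive in $y$. For smooth $g$ this is the same as linearity in $y$.

For the second, we require that there is a linear extension
$$H(x,x',y)=(F(x),F(x'),L(x,x')y)$$
of $F\times F$ that leaves the subspace $\{y=x'-x\}$ of $E^3$ invariant, and that $(x,y)\mapsto(x,x,y)$ intertwines $G$ with $H$. The invariance means that $F(x')-F(x)=L(x,x')(x'-x)$. This forces $L(x,x)=DF(x)$, and hence $G=TF$. Conversely, if $G=TF$, then we may take $L(x,x')=\int_0^1DF(x+t(x'-x))\,dt$.
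\end{proof}

\noindent The iterated tangent map $T^rF$ acts on $T^rE=E^{2^r}$. For a smooth function $u:\R^r\to E$, let $\langle u\rangle\in T^rE$ be the list of derivatives $(\prod_{i\in I}\partial_i)u(0)$ for $I\subset\{1,\ldots,r\}$. Every point of $T^rE$ has this form, and the chain rule gives
\begin{equation}\label{chain}
T^rF\langle u\rangle=\langle F\circ u\rangle\, .
\end{equation}

\begin{prop}\label{prolong}
Given $E$, $k$ and $r$, there are a space $W$ and a linear operator $F\mapsto\widehat F$ from $C^\infty(E)$ to $C^\infty(W)$ with the following properties.
\begin{itemize}
\item[i)] The statement ``$G=\widehat F$'' is a quiver relation.
\item[ii)] The operator respects the identity, compositions and flows, and it sends polynomials to polynomials. Each jet of $\widehat F$ at a point is determined by finitely many jets of $F$.
\item[iii)] For each $x\in E^k$ there is a $p_x\in W$ such that, for all $F$, the vector $\widehat F(p_x)$ lists the entries of $j^rF(x_1),\ldots,j^rF(x_k)$, possibly with repetitions.
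\end{itemize}
\end{prop}
\begin{proof}
Let $\widehat F$ be the product of $k(\dim E)^r$ copies of $T^rF$. Then {\it i)} follows from Lemma \ref{tangent} and {\it ii)} from (\ref{chain}). For {\it iii)}, let $p_x$ consist of the points $\langle x_i+\tau_1e_1+\ldots+\tau_re_r\rangle$, where $1\leq i\leq k$ and each $e_j$ runs through a basis of $E$.
\end{proof}

\section{Invariant subspaces and quivers}\label{sec5}
Let $\cP$ be a composition class consisting of polynomial maps of a space $W\neq0$. For $p\in W$ we put
$$S_p:=\{P(p)\mid P\in\cP\}\, .$$
This linear subspace contains $p$ and is invariant under $\cP$. One could impose the invariance of all the $S_p$ by adding a vertex for each of them, but usually they form a continuous family. The goal of this section is Theorem \ref{core}, which achieves the same with a finite quiver.

We first recall a classical division theorem. It combines Whitney's spectral theorem with Malgrange's theorem on the closedness of analytically generated modules, see \cite[Chapters II and VI]{Malgrange} or \cite[Chapters V and VI]{Tougeron}.

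\begin{thr}[Whitney, Malgrange]\label{malgrange}
Let $N_1,\ldots,N_q:X\to W$ be polynomial maps between vector spaces and let $G:X\to W$ be smooth. If every finite jet of $G$, at every point, is the jet of a combination $\sum_i\varphi_iN_i$ with smooth real functions $\varphi_i$, then $G$ is itself such a combination.
\end{thr}

\noindent The proof of Theorem \ref{core} has two steps. The first uses that, for maps of bounded degree, the invariance of infinitely many subspaces is a finite set of conditions. A quiver can bound the degree in one copy of the variables, while the coefficients depend freely on another copy.

\begin{lem}\label{freeze}
Let $\{Z_p\}$ be any family of linear subspaces of a space $X$, let $B=X\times Y$, and let $\delta\geq1$ be an integer. Let $\cK$ be the finite dimensional space of maps
$$K(\xi,y)=(A(\xi),Ly+h(\xi))$$
of $B$ that leave every $Z_p\times\{0\}$ invariant, where $A$ is affine, $L$ is linear and $h$ is polynomial of degree at most $\delta$. Then there is a quiver class on $B$ such that
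\begin{itemize}
\item[i)] each of its members leaves every $Z_p\times\{0\}$ invariant;
\item[ii)] it contains $b\mapsto K_b(b)$ for every smooth map $b\mapsto K_b$ from $B$ to $\cK$.
\end{itemize}
\end{lem}
\begin{proof}
The polynomial maps $X\to B$ of degree at most $\delta$ form a finite dimensional space, and sending $Z_p$ into $Z_p\times\{0\}$ is a linear condition on them. So we can choose $p_1,\ldots,p_l$ whose conditions imply those for all $p$. Let $\Pi$ be the space of curves $t\mapsto(\xi(t),y(t))$ in $B$ with $\xi$ affine and $y$ polynomial of degree at most $\delta$.

Our quiver has the vertices $B$, $B\times B$, $B\times\Pi$ and $B\times Z_{p_i}$ for $1\leq i\leq l$. Its arrows are
$$\begin{array}{lll}
B\times B\to B\, ,&(b,b')\mapsto b\, ,\\
B\to B\times B\, ,&b\mapsto(b,b)\, ,\\
B\times\Pi\to B\times B\, ,&(b,\gamma)\mapsto(b,\gamma(t))&\mbox{for}\ t=0,1,\ldots,\delta+1\, ,\\
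B\times Z_{p_i}\to B\times B\, ,&(b,\xi)\mapsto(b,(\xi,0))&\mbox{for}\ i=1,\ldots,l\, .
\end{array}$$
We take the class at the vertex $B$.

Consider an equivariant map, with component $H$ at $B$. By the first two arrows, its component at $B\times B$ has the form $(b,b')\mapsto(H(b),G_b(b'))$ with $G_b(b)=H(b)$. For $\xi,\eta\in X$, the curve $t\mapsto(\xi+t\eta,0)$ lies in $\Pi$. By the third set of arrows, the points $G_b(\xi+t\eta,0)$ for $t=0,\ldots,\delta+1$ are the values of a curve of degree at most $\delta$. Hence
$$\sum_{t=0}^{\delta+1}(-1)^t\binom{\delta+1}{t}G_b(\xi+t\eta,0)=0\, .$$
Replace $\eta$ by $\varepsilon\eta$, divide by $\varepsilon^{\delta+1}$ and let $\varepsilon\to0$. We find that all directional derivatives of $G_b(\cdot,0)$ of order $\delta+1$ vanish, so this map is a polynomial of degree at most $\delta$. By the last set of arrows it sends each $Z_{p_i}$ into $Z_{p_i}\times\{0\}$. It therefore sends every $Z_p$ into $Z_p\times\{0\}$. As $H(b)=G_b(b)$, this proves {\it i)}.

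For {\it ii)}, put $H(b)=K_b(b)$ and note that $K\circ\gamma\in\Pi$ for $K\in\cK$ and $\gamma\in\Pi$. Identifying $Z_{p_i}$ with $Z_{p_i}\times\{0\}$, we extend $H$ to an equivariant map by
$$(b,b')\mapsto(H(b),K_b(b'))\, ,\quad(b,\gamma)\mapsto(H(b),K_b\circ\gamma)\, ,\quad(b,\xi)\mapsto(H(b),K_b(\xi,0))\, .$$
\end{proof}

\noindent The second step presents the $S_p$ as linear images of subspaces $Z_p$ that are preserved by many affine maps. To do so we combine the parameter $p$ and the position inside $S_p$ into a single tensor, as in the Segre and Veronese embeddings.

\begin{lem}\label{segre}
There are a space $X$, linear subspaces $Z_p\subset X$ for $p\in W$, and a linear map $\pi:X\to W$ with $\pi(Z_p)=S_p$, such that the following holds. Let $\mathfrak A$ be the space of affine maps of $X$ that leave every $Z_p$ invariant. For each $P\in\cP$ there is a polynomial map $\xi\mapsto A_\xi$ from $X$ to $\mathfrak A$ with
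\begin{equation}\label{lift}
P(\pi\xi)=\pi(A_\xi(\xi))\quad\mbox{for all}\ \xi\in Z:=\bigcup_pZ_p\, .
\end{equation}
\end{lem}
\begin{proof}
We will use the following consequence of interpolation: if a polynomial in $(p,u)$ lies in a linear space of maps for every value of the parameter $u$, then so do its coefficients with respect to $u$. Applied to $P(up)$, this shows that $\cP$ contains the homogeneous parts of its members. Thus $\cP=S_0\oplus\cP_+$, where $S_0$ is identified with the constant maps in $\cP$, and $\cP_+=\{P\in\cP\mid P(0)=0\}$.

Let $M$ be the graded module generated by $\cP_+$ over the polynomial ring $\R[W]$. By Hilbert's basis theorem it is generated by finitely many homogeneous $P_1,\ldots,P_l\in\cP_+$. Let $d\geq1$ be their largest degree and let $G_1,\ldots,G_m$ be a basis of the part of $M$ of degree $d$. The $G_j$ generate all homogeneous elements of $M$ of degree at least $d$. Moreover
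\begin{equation}\label{span}
S_p=S_0+{\rm span}\{G_1(p),\ldots,G_m(p)\}\, .
\end{equation}
For $p=0$ this is clear. For $p\neq0$, multiply each $P_i$ by a suitable power of a linear function that does not vanish at $p$.

Let $\nu:W\to V$ be the map that lists all monomials of degree $d$. Then $G_j=\pi_j\circ\nu$ for linear maps $\pi_j:V\to W$. We define $X=S_0\times V^m$ and
\begin{align*}
\pi(w,x_1,\ldots,x_m)&=w+\pi_1x_1+\ldots+\pi_mx_m\, ,\\
Z_p&=\{(w,c_1\nu(p),\ldots,c_m\nu(p))\mid w\in S_0,\ c\in\R^m\}\, .
\end{align*}
Then $\pi(Z_p)=S_p$ by (\ref{span}). The space $\mathfrak A$ contains the constant maps with values in $S_0\times\{0\}$. It also contains the linear map $T_{ij}$ that puts $x_i$ in the place of $x_j$ and sets all other entries to zero.

Now let $P\in\cP_+$ be homogeneous of degree $e\geq1$. For every $u\in\R^l$, the map $P\circ(\sum_iu_iP_i)$ lies in $\cP_+$. So its coefficients with respect to $u$ lie in $\cP_+$. Write $G_j=\sum_iq_{ij}P_i$ and substitute $u_i=\sum_jc_jq_{ij}(p)$. We see that the coefficients of $P(\sum_jc_jG_j(p))$ with respect to $c$ lie in $M$. This expression is homogeneous of degree $e$ in $c$ and of degree $ed\geq d$ in $p$. It follows that
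$$P\Big(\sum_jc_jG_j(p)\Big)=\sum_{i,j}g_{ij}(p,c)\,c_i\,G_j(p)\, ,$$
with polynomials $g_{ij}$ that are homogeneous of degree $e-1$ in $c$ and of degree $(e-1)d$ in $p$. Each monomial of $g_{ij}$ is then a product of $e-1$ entries of $x=(c_1\nu(p),\ldots,c_m\nu(p))$. So $g_{ij}(p,c)=\Phi_{ij}(x)$ for a polynomial $\Phi_{ij}$ on $V^m$, and we obtain
\begin{equation}\label{homlift}
P(\pi(0,x))=\sum_{i,j}\Phi_{ij}(x)\,\pi(T_{ij}\xi)\quad\mbox{for all}\ \xi=(w,x)\in Z\, .
\end{equation}

Finally, let $P\in\cP$ be arbitrary. For $w\in S_0$ we have $P(w)\in S_0$, and the map $y\mapsto P(w+y)-P(w)$ lies in $\cP_+$. Therefore
$$P(w+y)=P(w)+\sum_\kappa m_\kappa(w)P_\kappa(y)\, ,$$
with polynomial functions $m_\kappa$ on $S_0$ and homogeneous $P_\kappa\in\cP_+$. Put $y=\pi(0,x)$ and apply (\ref{homlift}) to each $P_\kappa$. This gives (\ref{lift}), with $(P(w),0)$ as the constant part of $A_\xi$.
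\end{proof}

\begin{thr}\label{core}
Let $\cP$ be a composition class of polynomial maps of $W$. Then there is a quiver class $\cQ\supset\overline{\cP}$ whose members leave every $S_p$ invariant.
\end{thr}
\begin{proof}
Take $X$, $Z_p$, $\pi$ and $\mathfrak A$ from Lemma \ref{segre}. Let $Q_1,\ldots,Q_s$ generate the ideal of polynomials that vanish on $Z$, and let $\delta\geq1$ bound their degrees. Apply Lemma \ref{freeze} with $Y=W$. We let $\cQ$ consist of those $F\in C^\infty(W)$ for which the map
$$\rho:X\times W\to W\, ,\quad\rho(\xi,y)=\pi\xi+y\, ,$$
intertwines some member of the class of Lemma \ref{freeze} with $F$. This is a quiver class. Its members leave $S_p=\rho(Z_p\times\{0\})$ invariant.

Let $A_1,\ldots,A_q$ be a basis of $\mathfrak A$. By (\ref{lift}), for every $P\in\cP$ the map $P\circ\pi$ is a combination, with polynomial coefficients, of the maps $\pi\circ A_i$ and the maps $Q_j\,w$, where $w$ runs through a basis of $W$. If $F\in\overline{\cP}$, then every jet of $F\circ\pi$ is the jet of some $P\circ\pi$. Theorem \ref{malgrange} thus provides smooth maps $\xi\mapsto A_\xi\in\mathfrak A$ and $k_j:X\to W$ with
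$$F(\pi\xi)=\pi(A_\xi(\xi))+\sum_jQ_j(\xi)k_j(\xi)\quad\mbox{for all}\ \xi\in X\, .$$
For $b=(\xi,y)$, put $L_b=\int_0^1DF(\pi\xi+ty)\,dt$ and
$$K_b(\xi',y')=\Big(A_\xi(\xi'),\ L_by'+\sum_jQ_j(\xi')k_j(\xi)\Big)\, .$$
Then $K_b\in\cK$ depends smoothly on $b$, and $\rho(K_b(b))=F(\pi\xi)+L_by=F(\rho b)$. By Lemma \ref{freeze} {\it ii)}, this shows that $F\in\cQ$.
\end{proof}

\section{Composition classes and quivers}\label{sec6}
We now combine the two previous sections.

\begin{prop}\label{sandwich}
Let $\Omega$ be a linear property of finite order and let $\cP\subset\cC_\Omega$ be a composition class of polynomial maps. Then there is a quiver class $\cQ$ with $\overline{\cP}\subset\cQ\subset\cC_\Omega$.
\end{prop}
\begin{proof}
We use the operator of Proposition \ref{prolong}. The maps $\widehat P$ with $P\in\cP$ form a composition class $\widehat{\cP}$ of polynomial maps of $W$. Let $\cQ'$ be the quiver class that Theorem \ref{core} associates to it, and put $\cQ=\{F\mid\widehat F\in\cQ'\}$. This is a quiver class. If $F\in\overline{\cP}$, then $\widehat F$ lies in the closure of $\widehat{\cP}$, so $F\in\cQ$.

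Conversely, let $F\in\cQ$ and $x\in E^k$. The map $\widehat F$ leaves the subspace $\{\widehat P(p_x)\mid P\in\cP\}$ invariant, and this subspace contains $p_x$. So $\widehat F(p_x)=\widehat P(p_x)$ for some $P\in\cP$. This means that $F$ and $P$ have the same $r$-jets at $x_1,\ldots,x_k$. Hence $F\in\cC_\Omega$.
\end{proof}

\noindent We write $e^{tF}$ for the time-$t$ flow of $F$, on its open domain of definition.

\begin{thr}[Characterisation of quiver symmetry]\label{main}
Let $\Omega$ be a linear property of finite order, and assume that the polynomial members of $\cC_\Omega$ are dense in $\cC_\Omega$. Then the following are equivalent.
\begin{itemize}
\item[i)] $\cC_\Omega$ is a quiver class.
\item[ii)] $\cC_\Omega$ contains the identity and is closed under composition.
\item[iii)] $\cC_\Omega$ is closed under Lie brackets, and $e^{tF}$ has the property $\Omega$ for all $F\in\cC_\Omega$ and $t\in\R$.
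\end{itemize}
\end{thr}
\begin{proof}
We already know that {\it i)} implies {\it ii)}. Below we use that, since each $\Omega_x$ is a linear space, the property passes from a smooth family of maps to its derivatives with respect to the parameter.

Assume {\it ii)} and let $F,G\in\cC_\Omega$. Differentiating $F\circ(\Id+tG)$ at $t=0$ gives $DF\cdot G\in\cC_\Omega$, so $\cC_\Omega$ is closed under brackets. For $x\in E^k$, the subspace $\{\widehat G(p_x)\mid G\in\cC_\Omega\}$ contains $p_x$ and is invariant under $\widehat F$. It therefore contains the integral curve of $\widehat F$ through $p_x$. This curve lists the $r$-jets of $e^{tF}$ at $x_1,\ldots,x_k$, which thus lie in $\Omega_x$. This proves {\it iii)}.

Assume {\it iii)}. Then $\Id=e^{0F}$ and $DF\cdot F=\frac{d^2}{dt^2}\big|_{t=0}e^{tF}$ belong to $\cC_\Omega$. By polarisation, so does $DF\cdot G+DG\cdot F$ for $F,G\in\cC_\Omega$. Adding the Lie bracket, we find that $DF\cdot G\in\cC_\Omega$. The identity
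\begin{align*}
D^{j+1}F(G_0,\ldots,G_j)={}&D\big(D^jF(G_1,\ldots,G_j)\big)\cdot G_0\\
&-\sum_{i=1}^jD^jF(G_1,\ldots,DG_i\cdot G_0,\ldots,G_j)
\end{align*}
now shows by induction that $D^jF(G_1,\ldots,G_j)\in\cC_\Omega$ for all $F,G_1,\ldots,G_j\in\cC_\Omega$. If $F$ is a polynomial, then
$$F\circ G=\sum_j\frac1{j!}D^jF(G-\Id,\ldots,G-\Id)$$
is a finite sum of such terms. So the polynomial members of $\cC_\Omega$ form a composition class $\cP$. As $\overline{\cP}=\cC_\Omega$, Proposition \ref{sandwich} gives {\it i)}.
\end{proof}

\noindent The density assumption is not needed if one is interested in analytic systems or in Taylor expansions at the origin.

\begin{thr}\label{analytic}
Let $\Omega$ be any linear property of finite order for which $\cC_\Omega$ is a composition class. Then there is a quiver class $\cQ\subset\cC_\Omega$ that contains all real analytic members of $\cC_\Omega$, as well as the Taylor polynomials at $0$ of all members of $\cC_\Omega$.
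\end{thr}
\begin{proof}
Apply Proposition \ref{sandwich} to the class $\cP$ of all polynomials in $\cC_\Omega$. For $F\in\cC_\Omega$, the maps $F_t(x)=F(tx)$ lie in $\cC_\Omega$. Their derivatives at $t=0$ are nonzero multiples of the homogeneous Taylor terms of $F$, so these terms lie in $\cP$.

Suppose that $F$ is analytic. Let $\Lambda$ be a linear functional that depends on finitely many jets and vanishes on $\cP$. Then $t\mapsto\Lambda(F_t)$ is analytic on $\R$ and all its derivatives vanish at $0$. Hence $\Lambda(F)=0$. As $\Lambda$ was arbitrary, $F\in\overline{\cP}\subset\cQ$.
\end{proof}

\begin{remk}
A smooth family $F(\cdot\,;\lambda)\in\overline{\cP}$, with $\lambda\in\R^n$, extends to a smooth family of equivariant maps. Indeed, its $\lambda$-derivatives lie in $\overline{\cP}$, so Theorem \ref{malgrange} can be applied on $X\times\R^n$, and all other steps are given by formulas. If $F(0;0)=0$, then subtracting the constant equivariant map ${\bf F}(0;0)$ makes the origin an equilibrium at all vertices. The Lyapunov--Schmidt and normal form theorems of \cite{NRS} thus apply.

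We do not know to what extent the density assumption in Theorem \ref{main} can be weakened. Also, because the proof uses Hilbert's basis theorem, it gives no bound on the size of the quiver.
\end{remk}

\section{Networks and quivers}\label{sec7}
We now apply the characterisation to network systems. Let ${\bf N}$ be a {\it coloured network} as in \cite[Section 5]{NRS}. So ${\bf N}$ is a finite directed multigraph with coloured nodes and edges. The colour of an edge determines the colours of its source and target, and nodes of equal colour receive equally many edges of each colour.

We choose a space $E_c\neq0$ for each node colour and put $E=\bigoplus_nE_{c(n)}$, where $c(n)$ is the colour of node $n$. A map $F\in C^\infty(E)$ is {\it admissible} if
$$F_n(x)=f_{c(n)}\big(x_n,(x_{s(e)})_{t(e)=n}\big)\, .$$
Here the inputs are listed by edge colour, and each $f_c$ is smooth and invariant under permutations of inputs of the same edge colour. As is usual, each node may depend on its own state. In particular, the {\it uncoupled} maps $F_n(x)=g_{c(n)}(x_n)$ are admissible.

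Let $\cC({\bf N})$ be the closure of the smallest composition class that contains all admissible maps. Every closed quiver class that contains the admissible maps contains $\cC({\bf N})$. In this sense the following result is optimal.

\begin{thr}[Quiver symmetry of networks]\label{network}
For every coloured network, $\cC({\bf N})$ is a quiver class. Its polynomial members are precisely the maps that arise from polynomial admissible maps by finitely many linear combinations and compositions.
\end{thr}

\noindent We have to show that $\cC({\bf N})$ is defined by a property of finite order. Section \ref{sec2} shows that conditions on derivatives do occur, and the task is to bound their order. The commutative algebra that we use can be found in \cite{Eisenbud}.

We first describe the polynomial maps by means of an algebra of functions. Let $N(n)$ be the set of nodes with a directed path to $n$, including $n$ itself, and put $X_n=\bigoplus_{m\in N(n)}E_{c(m)}$. Let $X$ be the disjoint union of the $X_n$, with points written as $(n,x)$, and let $\cR=\prod_n\R[X_n]$ be the algebra of polynomial functions on $X$.

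For a node colour $c$ and a polynomial $q$ on $E_c$, we define $q^c\in\cR$ by $q^c(n,x)=q(x_n)$ if $c(n)=c$, and $q^c(n,x)=0$ otherwise. For an edge colour $\gamma$ we define $\sigma_\gamma:\cR\to\cR$ by
$$(\sigma_\gamma f)(n,x)=\sum_{e\ {\rm of\ colour}\ \gamma,\ t(e)=n}f\big(s(e),x|_{N(s(e))}\big)\, .$$
Let $\cA\subset\cR$ be the smallest subalgebra that contains all $q^c$ and is invariant under all $\sigma_\gamma$. Such iterated sums over inputs are familiar from graph neural networks \cite{XHLJ}. By minimality, an algebra endomorphism or a derivation of $\cR$ preserves $\cA$ as soon as it commutes with the $\sigma_\gamma$ and sends the $q^c$ into $\cA$.

Suppose that each component $F_n$ of a map $F$ depends only on the variables in $X_n$. Then $F$ acts on each $X_n$, and hence on $X$. We call the functions $\ell^c\circ F$ on $X$, with $\ell$ linear, the {\it readings} of $F$. Let $\cP$ be the space of those $F$ whose readings all lie in $\cA$.

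\begin{lem}\label{generated}
The space $\cP$ is the smallest composition class that contains the polynomial admissible maps. Moreover, $\overline{\cP}=\cC({\bf N})$.
\end{lem}
\begin{proof}
For $G\in\cP$, the endomorphism $f\mapsto f\circ G$ of $\cR$ commutes with the $\sigma_\gamma$ and sends the $q^c$ into $\cA$. So it preserves $\cA$, and it follows that $\cP$ is a composition class. The symmetric polynomials in vector variables $y_1,\ldots,y_j$ are generated by the sums $\sum_iq(y_i)$, see \cite[Chapter II]{Weyl}. Hence $\cP$ contains the polynomial admissible maps.

Let $\cP'$ be any composition class that contains these maps. Choose $v_c\in E_c$ and linear functions $\eta_c$ with $\eta_c(v_c)=1$. For $f\in\cR$, define a map $F^f$ by $F^f_n(x)=f(n,x)v_{c(n)}$. The functions $f$ with $F^f\in\cP'$ form a linear space that contains the $q^c$. This space is closed under squaring, as one sees by composing with the uncoupled map $y\mapsto\eta_c(y)^2v_c$. It is invariant under $\sigma_\gamma$, as one sees by composing with a linear admissible map. So it contains $\cA$. Every $F\in\cP$ is a sum of maps $U\circ F^f$, with $U$ linear and uncoupled and $f$ a reading of $F$. Hence $\cP\subset\cP'$.

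Finally, every admissible map lies in $\overline{\cP}$: interpolate the jets of $f_c$ on a finite permutation invariant set by a polynomial, and average over the permutations. Since $\overline{\cP}$ is a closed composition class, it equals $\cC({\bf N})$.
\end{proof}

\begin{lem}\label{finite}
The algebra $\cA$ is Noetherian and $\cR$ is a finitely generated $\cA$-module. If all functions in $\cA$ agree at two complex points $(n,x)$ and $(n',x')$, then each entry $x'_{m'}$ equals an entry $x_m$ with $c(m)=c(m')$.
\end{lem}
\begin{proof}
The value of $\sigma_{\gamma_1}\cdots\sigma_{\gamma_j}q^c$ at $(n,x)$ is $\sum q(x_m)$. The sum runs over all paths to $n$ with the given sequence of edge colours and with an initial node $m$ of colour $c$. As $q$ varies, these sums determine the $x_m$ that occur, with their multiplicities. This proves the last statement.

Now take $q=\ell^i$ with $\ell$ linear. By Newton's identities, each $\ell(x_m)$ with $m\in N(n)$ is a root of a monic polynomial whose coefficients lie in the image of $\cA$ in $\R[X_n]$. So each $\R[X_n]$, and hence $\cR$, is a finitely generated $\cA$-module. By the Artin--Tate lemma, $\cA$ is a finitely generated algebra.
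\end{proof}

\noindent For $y\in X$, let $\fm_y\subset\cA$ be the maximal ideal of functions that vanish at $y$. We call its zero set $[y]$ the {\it fibre} of $y$. By Lemma \ref{finite}, the fibres have bounded cardinality, and all complex zeros of $\fm_y$ are real. The Nullstellensatz therefore gives:
\begin{equation}\label{null}
\mbox{given $s$, any $f\in\cR$ that vanishes to high enough order on $[y]$ lies in $\fm_y^s\cR$.}
\end{equation}

A {\it polydiagonal} is a subspace $\Delta$ of some $X_n$ that is defined by a possibly empty set of equalities $x_m=x_{m'}$ with $c(m)=c(m')$. We put $\fp_\Delta=\{a\in\cA\mid a|_\Delta=0\}$. The next lemma says that the obstructions to membership of $\cA$ lie along the polydiagonals.

\begin{lem}\label{ass}
Every associated prime of the $\cA$-module $\cR/\cA$ is of the form $\fp_\Delta$.
\end{lem}
\begin{proof}
We use Seidenberg's theorem \cite{Seidenberg}: if an ideal of a Noetherian $\mathbb Q$-algebra is invariant under a derivation, then so are its minimal primes. Let $\partial$ be the derivative along an uncoupled polynomial vector field. It commutes with the $\sigma_\gamma$ and sends the $q^c$ into $\cA$. So it acts on $\cA$ and on $\cR/\cA$.

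Let $\fp$ be an associated prime. The elements of $\cR/\cA$ that are killed by a power of $\fp$ form a submodule, which is $\partial$-invariant by the Leibniz rule. Its annihilator is $\partial$-invariant and has radical $\fp$. Hence $\fp$ is $\partial$-invariant. Choose a prime of $\cR$ lying over $\fp$. It is minimal over $\fp\cR$, because the extension is finite, so it is invariant under all the $\partial$. It is the preimage of an invariant prime $\fq$ of some $\R[X_n]$.

Let $\Delta\subset X_n$ be the smallest polydiagonal whose ideal is contained in $\fq$. Because $\fq$ is prime, it has a complex zero $z$ at which entries of the same colour agree only if they agree on $\Delta$. By Hermite interpolation, every constant vector field on the complexification of $\Delta$ coincides, to any given order at $z$, with a complex linear combination of uncoupled polynomial vector fields. If $f\in\fq$, then all iterated derivatives of $f$ along such fields vanish at $z$. So $f|_\Delta$ has zero Taylor series at $z$, and $f|_\Delta=0$. Thus $\fq$ is the ideal of $\Delta$, and $\fp=\fp_\Delta$.
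\end{proof}

\noindent We now convert this into differential conditions of bounded order. The method is that of Noetherian operators, which goes back to Ehrenpreis and Palamodov, see \cite{CS}. We need a version for real points and smooth functions, so we give the argument in full.

\begin{prop}\label{order}
There is an $r\geq1$ with the following property. Let $f:X\to\R$ be smooth, and assume that on each fibre the $r$-jet of $f$ is that of some element of $\cA$. Then on each finite set, every finite jet of $f$ is that of some element of $\cA$. If $f\in\cR$, then $f\in\cA$.
\end{prop}
\begin{proof}
Fix a polydiagonal $\Delta\subset X_n$. There are finitely many maps $\Delta\to X$ of the form $(n,x)\mapsto(n',(x_{\tau(m')})_{m'})$, with $\tau:N(n')\to N(n)$ colour preserving. Let $\lambda_1,\ldots,\lambda_q$ be those that satisfy $a\circ\lambda_i=a|_\Delta$ for all $a\in\cA$. Then $\lambda_i(z)\in[z]$ for all $z\in\Delta$. By Lemma \ref{finite},
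\begin{equation}\label{fibre}
[z]=\{\lambda_1(z),\ldots,\lambda_q(z)\}
\end{equation}
for all $z$ outside a proper algebraic subset of $\Delta$.

Let $J^rf$ be the vector of the functions $(\partial^\alpha f)\circ\lambda_i$ on $\Delta$, for $|\alpha|\leq r$ and $1\leq i\leq q$. Let $\cD^r_\Delta$ consist of all operators $Df=w\cdot J^rf$, with $w$ a vector of polynomials on $\Delta$, that annihilate $\cA$. This is a finitely generated $\R[\Delta]$-module. For $D\in\cD^r_\Delta$ and $a\in\cA$, the operator $Da:f\mapsto D(af)$ again lies in $\cD^r_\Delta$. Since $a\circ\lambda_i=a|_\Delta$, the Leibniz rule gives
\begin{equation}\label{lower}
Da-a|_\Delta\,D\in\cD^{r-1}_\Delta\, ,\quad\mbox{where}\ \cD^{-1}_\Delta=0\, .
\end{equation}
Let $\cR_r\subset\cR$ be the common kernel of the $\cD^r_\Delta$, for all $\Delta$. The $\cR_r$ form a decreasing sequence of $\cA$-modules that contain $\cA$.

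\medskip\noindent{\it Step 1: $\cR_r=\cA$ for large $r$.}
Suppose not. As $\cR/\cA$ has finitely many associated primes, one of them is associated to all the modules $\cR_r/\cA$. By Lemma \ref{ass} it is some $\fp=\fp_\Delta$. Take the submodules of the $\cR_r/\cA$ that are killed by $\fp$, and localise them at $\fp$. This gives a decreasing sequence of nonzero finite dimensional vector spaces over the fraction field of $\cA/\fp$, and such a sequence has nonzero intersection. So there are an $f\in\cR$, whose class $\bar f\in\cR/\cA$ has annihilator $\fp$, and elements $a_r\in\cA\setminus\fp$, such that $a_rf\in\cR_r$ for all $r$.

By linear algebra over the field of rational functions on $\Delta$, the vector $J^r(a_rf)$ is a combination of vectors $J^ra$, $a\in\cA$, with rational functions as coefficients. A real vector space is not a countable union of proper algebraic subsets. We can therefore choose a $z\in\Delta$ at which (\ref{fibre}) holds, and at which none of the $a_r$ and none of the denominators vanish.

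For every $r$, the $r$-jet of $a_rf$ on $[z]$ is then that of an element of $\cA$. Given $s$, it follows from (\ref{null}) that $a_r\bar f\in\fm_z^s(\cR/\cA)$ for large $r$. Since $a_r$ is invertible modulo $\fm_z^s$, we find that $\bar f\in\bigcap_s\fm_z^s(\cR/\cA)$. By Krull's intersection theorem, $\bar f$ is killed by an element outside $\fm_z$. This is impossible, because $\fp\subset\fm_z$.

\medskip\noindent{\it Step 2: approximate solutions are close to $\cA$.}
Fix an $r\geq1$ with $\cR_r=\cA$. Put $H_\Delta={\rm Hom}_{\R[\Delta]}(\cD^r_\Delta,\R[\Delta])$ and $H=\bigoplus_\Delta H_\Delta$. We make $H$ an $\cA$-module by $(a*h)(D)=h(Da)$. The map
$${\rm ev}:\cR\to H\, ,\quad{\rm ev}(g)(D)=Dg\, ,$$
is $\cA$-linear with kernel $\cA$, so it embeds $\cR/\cA$ in $H$.

The operators $\nu_a:h\mapsto a*h-a|_\Delta\,h$ on $H_\Delta$ are $\R[\Delta]$-linear and commute. By (\ref{lower}), any product of $r+1$ of them is zero. The submodules spanned by the images of their $i$-fold products thus form a finite filtration of $H_\Delta$. The successive quotients are finitely generated over $\R[\Delta]$, and $\cA$ acts on them by restriction to $\Delta$. As $\R[\Delta]$ is a finitely generated $\cA$-module, so is $H$.

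Fix $y\in X$, write $\fm=\fm_y$, and let $\fn_\Delta\subset\R[\Delta]$ be the ideal generated by the restriction of $\fm$. Its complex zero set is $[y]\cap\Delta$. Expanding a product of $s+r$ factors $a|_\Delta=(a\,*)-\nu_a$, we see that
\begin{equation}\label{compare}
\fn_\Delta^{s+r}H_\Delta\subset\fm^s*H_\Delta\, .
\end{equation}
Suppose that $g\in\cR$, and that $Dg$ vanishes to order $u$ on $[y]\cap\Delta$ for all $\Delta$ and all $D\in\cD^r_\Delta$. In what follows, $u_1,u_2,u_3$ denote integers that do not depend on $g$ and tend to infinity with $u$. By the Nullstellensatz, $Dg\in\fn_\Delta^{u_1}$. Evaluation on a finite set of generators of $\cD^r_\Delta$ embeds $H_\Delta$ in a free $\R[\Delta]$-module. So the Artin--Rees lemma and (\ref{compare}) give ${\rm ev}(g)\in\fm^{u_2}*H$. The Artin--Rees lemma for $\cR/\cA\subset H$ then gives
\begin{equation}\label{close}
g\in\cA+\fm^{u_3}\cR\, .
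\end{equation}

\noindent{\it Step 3: conclusion.}
Let $f$ be as in the statement. Then $Df=0$ for all $D\in\cD^r_\Delta$, because $Df(z)$ depends only on the $r$-jet of $f$ on $[z]$. If $f\in\cR$, it follows that $f\in\cR_r=\cA$.

In general, choose a $g\in\cR$ with the same $(u+r)$-jet as $f$ on $[y]$. Then $Dg=D(g-f)$ vanishes to order $u$ on $[y]\cap\Delta$. Letting $u$ grow in (\ref{close}), we see that $f$ agrees with an element of $\cA$ to any prescribed order on $[y]$. Distinct fibres have distinct maximal ideals. By the Chinese remainder theorem in $\cA$, we can thus treat finitely many fibres at once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{network}]
Let $r$ be as in Proposition \ref{order} and let $k$ bound the cardinality of the fibres. For $x\in E^k$, let $\Omega_x$ consist of the tuples of $r$-jets at $x$ of the members of $\cP$. Clearly $\overline{\cP}\subset\cC_\Omega$.

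Let $F\in\cC_\Omega$. Its $1$-jets show that $F_n$ depends only on the variables in $X_n$. Each fibre is obtained by restricting at most $k$ points of $E$, so the readings of $F$ satisfy the hypothesis of Proposition \ref{order}. Let $\ell$ run through a basis of the dual of each $E_c$. We can match each $\ell^c\circ F$, to any order on any finite set, by an element of $\cA$. After multiplication by $1^c$, these elements are the corresponding readings of a member of $\cP$. So $F\in\overline{\cP}$. If $F$ is a polynomial, then its readings lie in $\cA$, so $F\in\cP$.

Together with Lemma \ref{generated}, this shows that $\cC({\bf N})=\overline{\cP}=\cC_\Omega$, and that the polynomial members of this class are as claimed. By Theorem \ref{main} it is a quiver class.
\end{proof}

\begin{remk}
Theorem \ref{network} does not say that $\cC({\bf N})$ consists of the admissible maps of a larger network. Nor are the arrows of our quiver induced by graph fibrations. Already for (\ref{twonode}), the quivers of subnetworks and quotient networks define a strictly larger class.
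\end{remk}

\section{Monoids and quivers}\label{sec8}
A representation of a finite monoid is a special case of a quiver representation. Here we show that, conversely, one monoid can replace all quivers. The proof adapts to nonlinear maps the familiar reduction of many matrices to two.

\begin{thr}[Universal monoid]\label{monoid}
There are a monoid $\Sigma$ with nine elements and an idempotent $e\in\Sigma$ with the following property. For every quiver class $\cC$ on $E$ there is a representation $V$ of $\Sigma$ with $eV=E$, such that the restrictions to $E$ of the smooth $\Sigma$-equivariant maps are precisely the $F\in\cC$ with $F(0)=0$.
\end{thr}
\begin{proof}
Let $\cC$ be the class at the vertex $v$ of a representation. If ${\bf F}$ is equivariant, then so is ${\bf F}-{\bf F}(0)$. We may thus restrict our attention to equivariant maps that vanish at the origin at every vertex.

On $Y=\bigoplus_wE_w$, let $R_1,\ldots,R_n$ be the projections onto the summands, the maps of the arrows extended by zero, and the zero map. A map $G\in C^\infty(Y)$ commutes with all the $R_i$ if and only if it is the product of the components of an equivariant ${\bf F}$ with ${\bf F}(0)=0$.

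On $U=Y^{n+1}$, let $S$ be the cyclic shift and let
$$B(y_0,\ldots,y_n)=(y_0,R_1y_0,\ldots,R_ny_0)\, .$$
If $H\in C^\infty(U)$ commutes with $B$, then $H_0(y)=H_0(By)$ depends only on $y_0$. If $H$ also commutes with $S$, then it follows that $H=G\times\ldots\times G$ for some $G$. Such a product commutes with $B$ precisely when $G$ commutes with all the $R_i$.

Consider now the quiver with three vertices $u,u',v$, three arrows from $u$ to $u'$, and one arrow from $u$ to $v$. Represent the vertices by $U,U,E$, the first three arrows by $\Id,S,B$, and the last one by $y\mapsto(y_0)_v$. The class at $v$ is $\{F\in\cC\mid F(0)=0\}$.

Finally, apply the construction of the second paragraph to this quiver. The three projections, the four arrows, the zero map and the identity multiply according to a table that does not depend on $\cC$, because no two arrows can be concatenated. This table defines $\Sigma$, and $e$ is the projection belonging to $v$.
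\end{proof}

\section{An example}\label{sec9}
We finish with a family of representations of $\Sigma$ whose generic bifurcations encode Diophantine equations. The idea of turning such an equation into a differential equation by means of Euler operators is classical, see \cite{Adler}, \cite{DenefLipshitz}.

Let $p=\sum_\mu p_\mu t^\mu\in\mathbb Z[t_1,\ldots,t_n]$. Let $M+1$ be the smallest value of $|\alpha|$ among the zeros $\alpha\in\mathbb Z_{\geq0}^n$ of $p$, with $M=\infty$ if there are no such zeros. After replacing $p$ by $p^2+(t_{n+1}-2)^2$, we may assume that $M\geq1$. Let $\cC_M$ consist of the maps of $\R^2$ of the form
\begin{equation}\label{plane}
F(s,z)=(s\,a(s),\ z\,b(s,z))\quad\mbox{with}\quad b(s,0)=a(s)+s^M\kappa(s)\, ,
\end{equation}
where $a,b,\kappa$ are smooth and $s^\infty$ is read as $0$.

\begin{prop}\label{dioph}
From $p$ one can compute a quiver representation with rational matrices whose class at a given vertex is $\cC_M$.
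\end{prop}
\begin{proof}
We only use the quiver relations of Section \ref{sec4}, which are explicit. First we require that $(s,z)\mapsto s$ intertwines $F$ with a map $f$ that fixes $0$, and that $F$ leaves $\{z=0\}$ invariant. This says that $F=(sa(s),zb(s,z))$. Put $\beta(s)=b(s,0)$. Two linear extensions of $f$ are now determined by quiver relations. The map $L_\beta(s,w)=(f(s),\beta(s)w)$ is the restriction of $TF$ to $\{((s,0),(0,w))\}$. The map $L_a(s,w)=(f(s),a(s)w)$ is the unique linear extension that leaves $\{w=s\}$ invariant.

Next, we claim that it is a quiver relation that a map $H$ of $U=\R\times\C^n\times\C$ has the form
\begin{equation}\label{Hform}
H(s,x,y)=(a(s)s,\ a(s)x,\ \beta(s)y+h(s,x))
\end{equation}
for some smooth $h$. For the first two components, require that $(s,x,y)\mapsto(s,\xi(x))$ intertwines $H$ with $L_a$, for each real coordinate $\xi$. For the third, require that some map of $U\times\C$, with points $(s,x,y,y')$, is intertwined with $H$ by the projections to $(s,x,y)$ and $(s,x,y')$, and with $L_\beta$ by the maps to $(s,{\rm Re}(y-y'))$ and $(s,{\rm Im}(y-y'))$.

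We impose three further conditions on $H$.

{\it i)} The restriction of $TH$ to $\{\dot s=0\}$ commutes with the map that multiplies $(\dot x,\dot y)$ by $i$. This says that $h$ is holomorphic in $x$, so $h=\sum_\alpha h_\alpha(s)x^\alpha$.

{\it ii)} With $\theta_j=x_j\partial_{x_j}$, we have $p(\theta_1,\ldots,\theta_n)h=0$. To express this as a quiver relation, let $r$ be the degree of $p$, and write each of its monomials as $t^\mu=t_{j_1}\cdots t_{j_{|\mu|}}$. Let $\pi_j$ be the projection of $\C^n$ onto the $j$-th axis, and put
$$x_\mu(\tau)=\exp(\tau_1\pi_{j_1}+\ldots+\tau_{|\mu|}\pi_{j_{|\mu|}})\,x\, ,\qquad\partial_\mu=\partial_{\tau_1}\cdots\partial_{\tau_{|\mu|}}\big|_{\tau=0}\, ,$$
for $\tau\in\R^r$. Then $\partial_\mu h(s,x_\mu)=\theta^\mu h(s,x)$. Consider the tuples $(\langle(s,x_\mu,y_\mu)\rangle)_\mu$, where $s\in\R$, $x\in\C^n$, and the functions $y_\mu(\tau)$ satisfy $\sum_\mu p_\mu\partial_\mu y_\mu=0$. They form a rational linear subspace of a power of $T^rU$. By (\ref{chain}) and (\ref{Hform}), the corresponding power of $T^rH$ leaves this subspace invariant if and only if $p(\theta)h=0$.

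{\it iii)} The line spanned by $(1,\ldots,1)$ is invariant. This says that $s(a(s)-\beta(s))=h(s,s,\ldots,s)$.

By {\it i)} and {\it ii)}, we have $h_\alpha=0$ unless $p(\alpha)=0$. If $M=\infty$, then $h=0$ and hence $\beta=a$. If $M<\infty$, then by Taylor's formula $h(s,s,\ldots,s)$ is $s^{M+1}$ times a smooth function. In both cases $F\in\cC_M$. Conversely, for $F\in\cC_M$ we can take $h=-\kappa(s)x^\alpha$, with $\alpha$ a zero of $p$ satisfying $|\alpha|=M+1$, or $h=0$ if $M=\infty$.
\end{proof}

\noindent Let $V_p$ be the representation of $\Sigma$ that Theorem \ref{monoid} associates to this quiver. Its matrices are rational and can be computed from $p$. A smooth one-parameter family of equivariant vector fields restricts on the invariant plane $eV_p$ to a family of the form (\ref{plane}), with $a$, $b$ and $\kappa$ depending smoothly on $\lambda$. The Jacobian at the origin is $a(0;\lambda)\,\Id$. So a steady state bifurcation takes place in this plane at $\lambda=0$ when $a(0;0)=0$.

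\begin{thr}[Undecidability of generic bifurcations]\label{undecidable}
For an open and dense set of $\Sigma$-equivariant families on $V_p$ with $a(0;0)=0$, the following holds near the origin of the plane $eV_p$, for all small $\lambda$ for which the origin is unstable in that plane.
\begin{itemize}
\item[i)] If $p$ has a zero in $\mathbb Z^n_{\geq0}$, then there are four equilibria, and exactly one of them is asymptotically stable in the plane.
\item[ii)] Otherwise there are three equilibria, and all of them are unstable.
\end{itemize}
There is no algorithm that decides from the matrices of the representation which case occurs.
\end{thr}
\begin{proof}
We assume that $\partial_\lambda a$, $\partial_sa$ and $\partial_zb$ are nonzero at the origin, and also $\kappa$ if $M<\infty$. These are continuous linear functionals on the space of equivariant families with $a(0;0)=0$. None of them is identically zero, as the families $\lambda(s,z)$, $(s^2,sz)$, $(0,z^2)$ and $(0,s^Mz)$ show. So our assumption defines an open and dense set.

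Let $\lambda$ be small with $a(0;\lambda)>0$. The first component of $F$ vanishes at $s=0$ and at one other small value $s=s_*$, where $a(s_*;\lambda)=0$. The eigenvalue in the $s$-direction is $a(0;\lambda)>0$ at $s=0$. At $s_*$ it is $s_*\partial_sa$, which is negative by the mean value theorem.

For each small $s$, the second component vanishes at $z=0$ and at the unique small zero $z=\zeta$ of $b(s,\cdot\,;\lambda)$. These coincide precisely when $b(s,0;\lambda)=0$. As $b(0,0;\lambda)=a(0;\lambda)>0$, there are two equilibria with $s=0$, and both are unstable.

At $s=s_*$ we have $b(s_*,0;\lambda)=s_*^M\kappa(s_*;\lambda)$. If $M<\infty$, this is nonzero and there are two more equilibria. Their second eigenvalues $b(s_*,0;\lambda)$ and $\zeta\,\partial_zb$ have opposite signs, again by the mean value theorem. So exactly one of them is a sink. If $M=\infty$, there is one more equilibrium. It is unstable, because on the invariant line $\{s=s_*\}$ we have $\dot z=\partial_zb(s_*,0;\lambda)z^2+\mathcal O(z^3)$.

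The last statement follows from the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Matiyasevich}, which says that no algorithm decides whether an integer polynomial has a zero in $\mathbb Z^n_{\geq0}$.
\end{proof}

\begin{remk}
In case {\it i)}, two of the branches lie at a distance of order $|\lambda|^M$ from each other. This exponent is not bounded by any computable function of the representation, since such a bound would reduce the search for a zero of $p$ to a finite one. Theorem \ref{undecidable} concerns general representations of $\Sigma$, and we make no such claim for those that arise from networks.
\end{remk}

\end{document}
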